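# The Complexity of Typical and Approximate Homomorphism Reconstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homomorphism reconstruction problem asks for a graph that receives exactly $m_i$ homomorphisms from $F_i$, for given graphs $F_1,\dots,F_k$ and binary numbers $m_1,\dots,m_k$. It is NEXP-complete (Gervens et al., 2026). We give one polynomial-time algorithm that, for every list of connected graphs $F_i$, solves it exactly for almost all counts, in the sense of logarithmic density. The algorithm rests on an asymptotic description of the realisable counts by a convex cone and a lattice.

We also determine where the hardness lies. After a small random perturbation of the counts, exact reconstruction reduces to approximate reconstruction and has polynomial-size circuits. On the other hand, for one fixed list of graphs, approximate reconstruction is complete for the tally languages in NEXP. In particular, it is not in P.

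## 1 Introduction

The numbers $\hom(F,G)$ determine a graph $G$ up to isomorphism [18]. Finitely many of them give a *homomorphism embedding*
$$h(G)=\big(\hom(F_1,G),\dots,\hom(F_k,G)\big),$$
which represents graphs as vectors, for instance in machine learning [13]. To turn the result of a computation on such vectors back into a graph, one has to solve the following problem of Böker, Härtel, Runde, Seppelt, and Standke [7].

> **HomRec**
> **Input:** Graphs $F_1,\dots,F_k$ and a vector $m\in\mathbb N^k$ in binary.
> **Question:** Is $m=h(G)$ for some graph $G$?

Gervens, Grohe, Härtel, and da Silva Fonseca [11] proved that HomRec is NEXP-complete. Efficient algorithms are known only in special cases, such as a single connected constraint graph [7], or stars of bounded size with unary counts [11]. This leaves open whether the hard instances are typical, and whether the hardness comes only from insisting on exact counts. We answer both questions.

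A *list* is a tuple $\mathcal F=(F_1,\dots,F_k)$ of pairwise non-isomorphic connected graphs. Counts from different graphs usually have different orders of magnitude, so we measure sets of instances on a logarithmic scale. Choose $m_1,\dots,m_k\in\{1,\dots,2^b\}$ independently, with $\Pr[m_i=a]$ proportional to $1/a$. The *logarithmic density* of a set of vectors is the limit of its probability as $b\to\infty$. Solutions can be exponentially large, so we describe them by *expressions*, built from explicitly given graphs by disjoint union and direct product.

**Theorem 1.** *There is a deterministic polynomial-time algorithm that, given an instance of HomRec, either outputs an expression for a solution or rejects. For every list $\mathcal F$, the yes-instances have positive logarithmic density, and the rejected yes-instances have logarithmic density $0$.*

Behind the algorithm is a description of the set $R$ of all vectors $h(G)$. Böker et al. [7] asked for such a description. A positive vector $m\in R$ satisfies two evident conditions. It lies in the lattice $\Lambda$ generated by $R$, and $\log m$ lies in the cone
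$$\mathcal T=\overline{\{t\log p \;:\; t\ge0,\ p\in R,\ p>0\}}.$$
For the single vertex and the path with two edges, these conditions say that $m_2$ is even and that $m_2\le m_1^3$. We show that, away from the boundary of $\mathcal T$, the two conditions are always sufficient. Call a positive real vector $y$ with $\log y\neq0$ *$\varepsilon$-deep* if $\mathcal T$ contains the ball of radius $\varepsilon\|\log y\|$ around $\log y$, in the maximum norm.

**Theorem 2.** *For every list and every $\varepsilon>0$, all but finitely many $\varepsilon$-deep vectors of $\Lambda$ belong to $R$.*

The same method gives a coarse approximation that works on the boundary too.

**Proposition 3.** *There is a polynomial-time algorithm that, for every list and every positive $m\in R$, outputs an expression for a graph whose counts are within a factor $\|m\|^{o(1)}$ of $m$.*

Many interesting instances, such as those from extremal graph theory, lie near the boundary of $\mathcal T$. We study them by smoothed analysis [21]. A *$\sigma$-perturbation* of a vector $a\ge1$ is a uniformly random integer vector $m$ with $a\le m<(1+\sigma)a$. We call $a$ *$M$-balanced* if $\min_i a_i\ge M\log(2\|a\|)$. This excludes only instances in which one count is at most logarithmic in another. We compare HomRec with the following promise problem.

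> **GapHomRec$(\mathcal F,\eta)$**
> **Input:** A positive vector $m\in\mathbb N^k$ in binary.
> **Task:** Accept if $m\in R$. Reject if no vector of $R$ is within a factor $1+\eta$ of $m$ in every coordinate.

A *tally language* is a subset of $\{1\}^*$.

**Theorem 4.** *For every list $\mathcal F$ and all $\sigma,\varepsilon\in(0,1]$, there are $\eta>0$ and $M$ such that a $\sigma$-perturbation $m$ of any $M$-balanced vector satisfies, with probability at least $1-\varepsilon$,*
$$m\in R\iff m\in\Lambda\text{ and some vector of $R$ is within a factor $1+\eta$ of $m$.}$$
*Moreover, for every $\eta>0$, GapHomRec$(\mathcal F,\eta)$ reduces in polynomial time to a tally language in NEXP. Hence polynomial-size circuits decide the perturbed instances with probability at least $1-\varepsilon$.*

By Berman's theorem [3], the gap problem is therefore not NP-hard unless $\mathrm P=\mathrm{NP}$. Nevertheless, it is provably intractable. We show that the upper bound is tight by proving a PCP theorem for a fixed list of constraint graphs.

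**Theorem 5.** *There are a list $\mathcal F$ and $\eta>0$ such that every tally language in NEXP reduces in polynomial time to GapHomRec$(\mathcal F,\eta)$.*

**Corollary 6.** *For this list and this $\eta$, the following hold.*

1. *GapHomRec$(\mathcal F,\eta)$ has no polynomial-time algorithm.*
2. *The same is true for unary counts, unless all tally languages in NEXP are in EXP.*
3. *For some $\sigma,\varepsilon>0$, the circuits of Theorem 4 cannot be replaced by a randomised polynomial-time algorithm, unless all tally languages in NEXP are in BPP.*

The collapse in part 2 says that deterministic and nondeterministic time $2^{2^{O(n)}}$ coincide. Gervens et al. [11] asked whether unary reconstruction takes polynomial time for all fixed constraint graphs. Unless this collapse occurs, the answer is negative even for approximate reconstruction. By Theorem 1, it is positive for almost all counts when the graphs are connected.

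### Related Work

The cone $\mathcal T$ is the tropicalisation of a graph profile, studied by Blekherman, Raymond, Singh, and Thomas [5] and by Blekherman and Raymond [4]. Its convexity is known from their work. Its valid inequalities are the subject of the homomorphism domination problem [17], whose version for relational structures has recently been shown undecidable [16, 22]. Our algorithm needs no description of $\mathcal T$.

Erdős, Lovász, and Spencer [8] showed that the limiting densities of connected graphs fill a set with non-empty interior. These results concern limits of counts, whereas we have to meet prescribed integers. The closest analogue of Theorem 2 that we know is the theorem of Matúš [20] that relative interior points of the almost entropic cone are entropic.

The proof of Theorem 5 uses standard tools for probabilistically checkable proofs [1, 2, 10] and the self-correction of linear maps [6]. It also uses the fact that almost associative, almost cancellative operations are close to groups. Results of this kind appear in [9, 12], and we prove the version we need. We control multiplicities by first and second moments, as is done for exact counts in [11].

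### Organisation of the Paper

Section 3 proves Theorems 1 and 2 and Proposition 3. Section 4 proves Theorem 4. Section 5 proves Theorem 5 and Corollary 6.

## 2 Preliminaries

Graphs are finite and simple. Logarithms have base $2$, and $\|\cdot\|$ is the maximum norm. Products, quotients, absolute values, logarithms, and inequalities of vectors are taken coordinatewise. We write $\mathbf 1$ for the all-ones vector and $e_i$ for the unit vectors.

Fix a list $\mathcal F$. Constants may depend on it. Since the $F_i$ are connected, the disjoint union and the direct product satisfy
$$h(G+H)=h(G)+h(H),\qquad h(G\times H)=h(G)\,h(H).$$
So $R$ is closed under sums and products. Closure under products makes $\mathcal T$ a closed convex cone.

The functions $\hom(F_i,\cdot)$ are linearly independent [19, Section 5.5]. Hence $\Lambda$ has rank $k$, and we fix an integer $D\ge1$ with $D\mathbb Z^k\subseteq\Lambda$. A subset of $\mathbb R^k$ is *full* if all its points in $\Lambda$ belong to $R$.

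Every $m\in R$ is realised by a graph with at most $\sum_i m_i|V(F_i)|$ vertices [7, Lemma 6].

## 3 Tractability of Homomorphism Reconstruction for Almost All Counts

We first approximate the target by a product of small graphs. We then correct the error exactly, using a positional number system whose digits are small graphs.

### 3.1 A Number System for Count Vectors

**Lemma 7.** *For every $B$ there is a positive $w\in R$ such that $w+d\in R$ for all $d\in\Lambda$ with $\|d\|\le B$. All coordinates of $w$ can be made arbitrarily large.*

*Proof.* Write each of the finitely many $d$ as $a_d-b_d$ with $a_d,b_d\in R$. Let $w$ be the sum of all $b_d$ and of the count vector of a large complete graph. ∎

**Lemma 8.** *For every $Q\ge1$ there is a positive $w\in R$ with the following property. Let $g_0,\dots,g_L\in R\cup\{\mathbf 1\}$ be positive vectors with $g_\ell\le Qg_{\ell+1}$ for $\ell<L$ and $\|g_L\|\le Q$. Put*
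$$c=w\Big(\mathbf 1+\sum_{\ell=0}^L g_\ell\Big).$$
*Then the box $\{y:|y-c|\le g_0\}$ is full.*

*Proof.* Take $w$ from Lemma 7 with $B=QD$, and put $g_{L+1}=\mathbf 1$. Let $y\in\Lambda$ lie in the box. Since $c\in R$, the vector $r_0=y-c$ lies in $\Lambda$.

Suppose that $r_\ell\in\Lambda$ and $|r_\ell|\le QDg_\ell$, as is the case for $\ell=0$. Round each coordinate of $r_\ell/g_\ell$ towards zero to a multiple of $D$. This gives $d_\ell\in D\mathbb Z^k$ with $\|d_\ell\|\le B$. The remainder $r_{\ell+1}=r_\ell-d_\ell g_\ell$ lies in $\Lambda$ and satisfies $|r_{\ell+1}|\le Dg_\ell\le QDg_{\ell+1}$.

At the end $\|r_{L+1}\|\le B$, and therefore
$$y=(w+r_{L+1})+\sum_{\ell=0}^L(w+d_\ell)\,g_\ell\in R.\qquad∎$$

### 3.2 Approximation by Products

We repeatedly use the following observation. If $y$ is $\varepsilon$-deep and $\|y\|$ is large enough, then $y$ remains $\varepsilon/2$-deep when its coordinates are multiplied or divided by bounded factors.

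**Lemma 9.** *Let $\varepsilon>0$.*

1. *There are a finite set $P\subseteq R$ of vectors $p\ge2$ and a constant $C$ such that, for every $\varepsilon$-deep $y$, some product $g$ of members of $P$ satisfies $y/C\le g\le y$.*
2. *Let $\eta>0$. For every $\varepsilon$-deep $y$ with $\|y\|$ large enough, some $g\in R$ satisfies $y/(1+\eta)\le g\le y$.*

*Proof.* (1) If $p\in R$ is positive, then $2p^s\in R$ and $s^{-1}\log(2p^s)\to\log p$. So the rays through the vectors $\log p$ with $p\in R$ and $p\ge2$ are dense in $\mathcal T$. Every interior point of $\mathcal T$ thus lies in the interior of a cone spanned by $k$ linearly independent vectors of this kind.

The directions $\log y/\|\log y\|$ of the $\varepsilon$-deep vectors form a compact subset of the interior of $\mathcal T$. Finitely many of these cones cover it. Let $P$ consist of the vectors $p$ that they use. Write $\log y=\sum_{j=1}^k\alpha_j\log p_j$ with $\alpha_j\ge0$, and take
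$$g=\prod_j p_j^{\lfloor\alpha_j\rfloor},\qquad C=\max_{p\in P}\|p\|^k.$$

(2) Take $P$ and $C$ from (1) for $\varepsilon/2$. By Lemma 7 there is $u\in R$ with $u+De_i\in R$ and $\theta_i:=1+D/u_i\le1+\eta$ for all $i$. Choose $t\ge1$ with $\theta_i^t\ge C$ for all $i$. For all $t_1,\dots,t_k\in\{0,\dots,t\}$, the set $R$ contains
$$\prod_{i=1}^k(u+De_i)^{t_i}\,u^{t-t_i}=u^{kt}\cdot(\theta_1^{t_1},\dots,\theta_k^{t_k}).\tag{1}$$
If $\|y\|$ is large, part (1) gives a product $g'$ with $1\le y/(u^{kt}g')\le C$. Let $t_i\le t$ be maximal such that $\theta_i^{t_i}$ is at most the $i$th coordinate of this quotient. The product of $g'$ and the vector (1) is as required. ∎

### 3.3 The Reconstruction Algorithm

*Proof of Theorem 2.* Take $P$ and $C$ from Lemma 9(1) for $\varepsilon/2$. Take $w$ from Lemma 8 for $Q=\max_{p\in P}\|p\|$. Let $m\in\Lambda$ be $\varepsilon$-deep, with $\|m\|$ large.

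The vector $y=m/(6\|w\|)$ is $\varepsilon/2$-deep. So there is a product $g_0=p_1\cdots p_L$ of members of $P$ with $y/C\le g_0\le y$. Put $g_\ell=p_{\ell+1}\cdots p_L$. Lemma 8 gives a full box with half-widths $g_0$. As all $p_\ell\ge2$, its centre satisfies $c\le3\|w\|g_0\le m/2$.

Consequently $m-c$ is $\varepsilon/2$-deep. Lemma 9(2), with $\eta=1/(6C\|w\|)$, gives $g\in R$ with
$$|m-c-g|\le\eta m\le g_0.$$
The lattice vector $m-g$ lies in the full box. Hence $m-g\in R$, and so $m\in R$. ∎

*Proof of Theorem 1.* For fixed $\mathcal F$ and $\varepsilon$, the preceding proof uses finitely many constants and finitely many basic vectors of $R$. Call these data, together with a graph realising each basic vector, a *table*.

Given the table, the construction takes time $O(s^{c_0})$ on inputs of length $s$. Here $c_0$ is an absolute constant, and only the implicit factor depends on the table. To find the exponents in Lemma 9(1), we solve one fixed linear system for each cone, up to additive error $1$, and test the nearby integer vectors exactly. The rest is arithmetic on numbers with $O(s)$ bits. The resulting expression has size $O(s^2)$.

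Fix an enumeration of all strings, regarded as candidate tables. The algorithm runs the construction with each of the first $s$ candidates. It checks each result by computing $h$ on the graphs of the table and evaluating the expression. Each attempt, including the check, is stopped after $s^{c_1}$ steps, for a sufficiently large absolute constant $c_1$. The algorithm outputs a verified expression if it finds one, and otherwise rejects.

This takes polynomial time, and every output is a solution. For every list and every $\varepsilon>0$, the algorithm succeeds on all but finitely many $\varepsilon$-deep vectors of $\Lambda$. Thus, if it rejects a positive $m\in R$, then $\log m$ is within distance $o(\log\|m\|)$ of the boundary of $\mathcal T$.

Under the distribution defining logarithmic density, $b^{-1}\log m$ tends to the uniform distribution on $[0,1]^k$. The boundary of a convex set has measure zero, so the rejected yes-instances have density $0$. The residue of $m$ modulo $D$ becomes uniform and independent of $b^{-1}\log m$. By Theorem 2, the yes-instances therefore have density
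$$\frac{\operatorname{vol}(\mathcal T\cap[0,1]^k)}{[\mathbb Z^k:\Lambda]}.$$
This is positive, because the vectors $\log u$ and $\log(u+De_i)$ from the proof of Lemma 9 lie in the convex cone $\mathcal T$ and span $\mathbb R^k$. ∎

*Proof of Proposition 3.* Fix $\varepsilon>0$. By compactness, there are finitely many $p\in R$ with $p\ge2$ such that every unit vector of $\mathcal T$ is within $\varepsilon$ of some $\log p/\|\log p\|$. For every positive $m\in R$, one of them has a power $p^a$ with $1\le a\le\log(2\|m\|)$ and
$$\|\log p^a-\log m\|\le\varepsilon\log\|m\|+O(1).$$
The algorithm tries these powers of the first $s$ graphs in an enumeration, with a time limit as above, and returns the best. ∎

## 4 From Approximate to Exact Reconstruction

Near the boundary of $\mathcal T$, products of small graphs no longer suffice. Instead, we build a number system from an arbitrary solution, using its induced subgraphs as place values.

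### 4.1 A Full Box Near Every Solution

**Lemma 10.** *There is a constant $Q$ such that every graph $G$ with $h(G)>0$ has an induced subgraph $G'$ with $h(G')\ge h(G)/Q$ and with $h_i(G')\le h_i(G)/2$ whenever $h_i(G)>Q$.*

*Proof.* Put $f=\max_i|V(F_i)|$, $\gamma=8^{-f}$, and $\beta=\gamma^2/(8kf)$. A vertex is *heavy* if, for some $i$, it lies in the image of more than a $\beta$-fraction of the homomorphisms $F_i\to G$. There are at most $kf/\beta$ heavy vertices. Keep all of them, and keep every other vertex independently with probability $1/8$.

Let $X_i$ be the fraction of the homomorphisms from $F_i$ that survive. Then $\mathbb EX_i\ge\gamma$. Two homomorphisms survive independently unless their images share a vertex that is not heavy. Hence $\operatorname{Var}X_i\le f\beta$. By Chebyshev's inequality and a union bound, some outcome satisfies $|X_i-\mathbb EX_i|\le\gamma/2$ for all $i$.

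Let $Q=\max\{2/\gamma,\ 8(kf/\beta)^f\}$. Then $X_i\ge1/Q$. If $h_i(G)>Q$, at most an eighth of the homomorphisms from $F_i$ use only heavy vertices. In that case $\mathbb EX_i\le1/4$, and so $X_i\le1/2$. ∎

**Lemma 11.** *There are constants $Q$ and $K$ with the following property. For every $j\ge0$ and every $3Q^{j+1}$-balanced $m\in R$, there is a full box $\{y:|y-c|\le\rho\}$ with*
$$Q^{-j}m\le\rho\le2^{-j}m\qquad\text{and}\qquad|c-m|\le K\rho.$$

*Proof.* Iterating Lemma 10 gives positive vectors $m=g_0\ge g_1\ge\cdots$ in $R$. For $L=\lceil\log\|m\|\rceil$ we have $\|g_L\|\le Q$. Balance gives
$$g_j\ge Q^{-j}m\ge Q(L+2).$$
So $j<L$, and each of the first $j$ steps at least halves every coordinate. Thus $\rho=g_j$ satisfies the stated bounds.

Every coordinate keeps halving until it is at most $Q$. Therefore
$$\mathbf 1+\sum_{\ell=j}^Lg_\ell\le2g_j+Q(L+2)\le3\rho.$$
Apply Lemma 8 to $g_j,\dots,g_L$ and translate the box by $m$. It stays full because $m\in R$. Take $K=3\|w\|$. ∎

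### 4.2 Almost All Cells Are Empty or Full

Call a box *mixed* if it meets $R$ but is not full. The boxes of Lemma 11 can have very unequal sides. To handle this, we use the strong maximal inequality of Jessen, Marcinkiewicz, and Zygmund [15], in the following form. For measurable $A\subseteq\mathbb R^k$ and $\lambda>0$, the centres of the axis-parallel boxes in which $A$ has density at least $\lambda$ form a set of measure at most $C_k\lambda^{-2}\operatorname{vol}(A)$.

**Lemma 12.** *For every $\varepsilon>0$ there are $q$ and $M$ such that, if $a$ is $M$-balanced and $\prod_i[a_i,2a_i)$ is cut into $q^k$ equal cells by a grid, then at most $\varepsilon q^k$ cells are mixed.*

*Proof.* Divide all vectors by $a$, so that the box becomes $[1,2)^k$. If $a$ is $M$-balanced, then every vector of $R$ in the box is $M/2$-balanced.

A subcell of a cell that is not mixed is not mixed either. It therefore suffices to find a constant $\kappa>0$ with the following property: for every dyadic side length $\delta$ there is a smaller one, $\delta'$, such that at least a $\kappa$-fraction of the $\delta'$-subcells of every $\delta$-cell are not mixed, provided $M$ is large. A bounded number of refinements then proves the lemma.

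Choose $j$ with $(K+1)2^{1-j}<\delta/(4k)$, and choose a dyadic $\delta'\le Q^{-j}/2$. Let $Z$ be a $\delta$-cell, and let $A$ be the union of its subcells that are not mixed. Let $Z^\circ$ consist of the points of $Z$ at distance at least $\delta/(4k)$ from its boundary. Then $\operatorname{vol}(Z^\circ)\ge\operatorname{vol}(Z)/2$.

Consider $y\in Z^\circ\setminus A$. Its subcell contains some $m\in R$. Take $c$ and $\rho$ from Lemma 11. In our scaling, $2\delta'\le\rho\le2^{1-j}$.

The box with centre $y$ and half-widths $(K+1)\rho$ lies in $Z$. It contains the box with centre $c$ and half-widths $\rho/2$. Every subcell meeting this smaller box is full. So $A$ has density at least $\lambda=(2K+2)^{-k}$ in a box centred at $y$. The maximal inequality gives
$$\tfrac12\operatorname{vol}(Z)\le\operatorname{vol}(Z^\circ)\le(1+C_k\lambda^{-2})\operatorname{vol}(A),$$
which provides $\kappa$. ∎

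*Proof of Theorem 4.* Apply Lemma 12 with $\varepsilon\sigma^k/4$ in place of $\varepsilon$, and scale as in its proof. The stated equivalence fails only if $m\in\Lambda\setminus R$ and $m$ is within a factor $1+\eta$ of $R$. The cell of such an $m$ is not full. So either the cell is mixed, or it misses $R$ and $m$ is within distance $2\eta$ of its boundary.

These two regions have total volume at most $\varepsilon\sigma^k/4+4kq\eta$. For small $\eta$, this is at most $\varepsilon\sigma^k/2$. The perturbation ranges over a box of volume $\sigma^k$. The regions are unions of boundedly many boxes, so for large $M$ the failure probability is at most $\varepsilon$.

For the reduction, fix a rational $\theta$ with $1<\theta\le1+\eta$. Map $m$ to the tuple of integers $t_i=\lfloor\log_\theta m_i\rfloor$, encoded as one unary number by a polynomial pairing function. The tally language consists of the tuples for which $R$ meets $\prod_i[\theta^{t_i},\theta^{t_i+1})$. It is in NEXP by the bound on the size of solutions. It contains the image of every $m\in R$, and it contains the image of $m$ only if $m$ is within a factor $1+\eta$ of $R$.

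Tally languages have polynomial-size circuits, and membership in $\Lambda$ depends only on $m\bmod D$. The last claim follows. ∎

## 5 Hardness of Approximate Homomorphism Reconstruction

Fix a tally language $A\in\mathrm{NEXP}$. The constraint graphs may not depend on the input $1^n$, and approximate counts tolerate errors in a constant fraction of a solution. We therefore encode $n$ in the size of an algebra that satisfies a fixed system of equations on most inputs. Self-correction turns the algebra into an exact Boolean ring, and this ring runs the verifier of a two-prover game.

### 5.1 A Game with Uniform Questions

We use two standard results.

- Every language in NEXP has a polynomial-time verifier that makes non-adaptive queries to an exponentially long binary proof, with perfect completeness and soundness error $1/2$ [2].
- There are constants $C,\delta_0>0$ with the following property [1]. Let $|\mathbb F|\ge Cd^3$ and $\delta\le\delta_0$, and assign to each line in $\mathbb F^d$ a univariate polynomial of degree at most $d$. Suppose a function $\mathbb F^d\to\mathbb F$ agrees with the assigned polynomial at a random point of a random line with probability at least $1-\delta$. Then it differs from some polynomial of total degree at most $d$ on at most a $2\delta$-fraction of the points.

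**Lemma 13.** *There are $\gamma>0$, a strictly increasing polynomial $N=N(n)$, a polynomial-time function $\mathrm{ask}$, and a polynomial-time predicate $\mathrm{acc}$ with the following properties. For independent uniform $x,y\in\{0,1\}^N$, the string $\mathrm{ask}(x,y)$ is uniform in $\{0,1\}^N$. The maximum of*
$$\Pr\big[\mathrm{acc}\big(x,y,f_1(x),f_2(\mathrm{ask}(x,y))\big)\big]$$
*over all $f_1,f_2\colon\{0,1\}^N\to\{0,1\}^N$ is $1$ if $1^n\in A$, and at most $1-\gamma$ otherwise.*

*Proof.* Let the verifier for $A$ make $s$ queries to a proof indexed by $\{0,1\}^d$. Fix a small $\gamma>0$ and a field $\mathbb F$ of characteristic $2$ and polynomial order at least $\max\{Cd^3,2ds/\gamma\}$. The function $f_2$ is meant to give the values of the multilinear extension of the proof. The first bit of $x$ selects one of two tests.

*Line test.* Further bits of $x$ specify $a,b\in\mathbb F^d$, and $y$ specifies $t\in\mathbb F$. The answer $f_1(x)$ encodes a univariate polynomial of degree at most $d$. Its value at $t$ is compared with the answer of $f_2$ at $a+tb$.

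*Curve test.* Further bits of $x$ specify the verifier's random choices and a point $a\in\mathbb F^d$. Fix distinct $t_0,\dots,t_s\in\mathbb F$. Let $\Gamma$ be the curve of degree at most $s$ that passes through $a$ at $t_0$ and through the queried positions at $t_1,\dots,t_s$. The answer $f_1(x)$ encodes a polynomial of degree at most $ds$. Its values at $t_1,\dots,t_s$ must be bits that the verifier accepts. The string $y$ specifies $t$ in a fixed half of $\mathbb F$ that avoids $t_1,\dots,t_s$. The value at $t$ is compared with the answer of $f_2$ at $\Gamma(t)$.

In both tests the point is uniform in $\mathbb F^d$. Padding it with unused bits of $y$ gives $\mathrm{ask}(x,y)$. We take $N$ large enough for all these data. Completeness is immediate.

Suppose the acceptance probability exceeds $1-\gamma$. By averaging, we may fix the padding and the unused bits of $x$. Each test then fails with probability less than $2\gamma$. So $f_2$ differs from a polynomial $g$ of degree at most $d$ on at most a $4\gamma$-fraction of the points. In the curve test, an answer other than $g\circ\Gamma$ agrees with $g\circ\Gamma$ at $t$ with probability at most $\gamma$. The verifier thus accepts the proof read off from $g$ with probability at least $1-7\gamma>1/2$. Hence $1^n\in A$. ∎

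### 5.2 Transforming the Game into Equations

We consider finite $\mathbb F_2$-vector spaces $V$ with a bilinear product, linear maps $S,U,O,O'$, and constants $1,\lambda,e$. We impose the identities
$$xy=yx,\qquad(xy)z=x(yz),\qquad xx=x,\qquad1x=x,\tag{E1}$$
$$S(xy)=(Sx)(Sy),\qquad U(xy)=(Ux)(Uy),\qquad SUx=USx,\tag{E2}$$
$$O(x+Sx)=x,\qquad O'Sx=x+\lambda x.\tag{E3}$$
One further equation is meant to hold for exactly half of all $x$:
$$\lambda x=0.\tag{E4}$$

A *standard ring* is $\mathbb F_2^L$ with the coordinatewise product, the shift $S(v_1,\dots,v_L)=(0,v_1,\dots,v_{L-1})$, the constant $\lambda=e_L$, and $U=S^W$ for some $0\le W\le L$. It satisfies all these requirements, with $O=(I+S)^{-1}$ and with the opposite shift as $O'$.

**Lemma 14.** *Suppose $V$ has dimension $L\ge1$, satisfies (E1)–(E3), and satisfies (E4) with probability greater than $1/4$. Then its product, $S$, $U$, and $\lambda$ are those of a standard ring, up to isomorphism.*

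*Proof.* By (E1), $V$ is a Boolean ring, so it is $\mathbb F_2^L$ with the coordinatewise product. By (E4), $\lambda$ has at most one non-zero coordinate. By (E3), $\ker S\subseteq\lambda V$, so $S$ has rank at least $L-1$.

A multiplicative linear functional on $V$ is zero or a coordinate. So there is a partial map $s$ on the coordinates such that $(Sv)_i=v_{s(i)}$, and $(Sv)_i=0$ where $s$ is undefined. The indicator vector of the coordinates on which all iterates of $s$ are defined is fixed by $S$. By (E3) it is zero. Hence $s$ has no cycle, and in particular it is not total. Its image has at least $L-1$ elements, so it is injective and forms a single path. After reordering the coordinates, $S$ is the shift. Its kernel shows that $\lambda=e_L$.

The map $U$ commutes with the single Jordan block $S$, so $U=\sum_{j<L}c_jS^j$. The functional $v\mapsto(Uv)_L=\sum_jc_jv_{L-j}$ is multiplicative. So at most one $c_j$ is non-zero, and $U=S^W$ with $W\le L$. ∎

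For $v\in\mathbb F_2^L$, write $\bar v$ for its first $N$ coordinates.

**Lemma 15.** *There are a fixed term $\Phi$ and a polynomially bounded, polynomial-time computable $L=L(n)$ such that the following holds in the standard rings of dimension $L$. Given $e,x,y,q,a_1,a_2$, the equation*
$$\Phi(e,x,y,q,a_1,a_2,w_1,\dots,w_r)=0$$
*has a solution $w_1,\dots,w_r$ if and only if $W^2=L$, the vector $e$ is the indicator of the first $N$ coordinates, $\bar q=\mathrm{ask}(\bar x,\bar y)$, and $\mathrm{acc}(\bar x,\bar y,\bar a_1,\bar a_2)$ holds.*

*Proof.* This is a Cook–Levin tableau written row after row. Take a one-tape Turing machine that checks the last two conditions on five parallel input tracks. Clock it to halt after exactly $T(N')-1$ steps on inputs of length $N'$, where $T$ is strictly increasing, polynomially bounded, and satisfies $T(N')>N'$. Put $L=T(N)^2$.

Regard the arguments of $\Phi$ and the constants $1,\lambda$ as tracks of a word of length $L$. Using $S$ and $U$, position $i$ can read all tracks at positions $i-a-bW$ for $a\in\{0,1,2\}$ and $b\in\{0,1\}$. The track $1$ tells which of these positions exist. Every Boolean function is a polynomial over $\mathbb F_2$, so any fixed rule on these windows is expressed by one equation $\Phi=0$.

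The rule first excludes $W=0$ and $W=L$. Marker tracks cut the word into rows of length $W$ and propagate the first column, the last column, and the diagonal. The rule requires $\lambda$ to mark the first position that lies on both the diagonal and the last column. This forces $L=W^2$.

Next, $e$ must mark a proper initial segment of the first row, of some length $N'$. The first row must hold the initial configuration on the input under $e$. Each further row must hold the successor configuration, and the machine must halt and accept exactly in the last row. Then $T(N')=W=T(N)$, so $N'=N$. Conversely, an accepting computation supplies all auxiliary tracks. ∎

We now add *free* function symbols, which need not be linear. These are binary symbols $q,a_1,a_2,w_1,\dots,w_r$ and unary symbols $f_1,f_2$. In the following equations, every binary symbol is applied to $(x,y)$:
$$\Phi(e,x,y,q,a_1,a_2,w_1,\dots,w_r)=0,\tag{G1}$$
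$$a_1=f_1\big(ex+(1+e)y'\big),\qquad a_2=f_2\big(eq+(1+e)y'\big).\tag{G2}$$
If $1^n\in A$, a perfect strategy, extended by zeros, makes (G1) and (G2) hold identically in the standard ring with $W^2=L$.

### 5.3 Making the Equations Robust

In this subsection, $o(1)$ denotes a quantity bounded by a function of an error parameter $\delta$ that tends to $0$ with $\delta$. The bound is independent of $n$ and of the size of the algebra. "Almost all" means all but an $o(1)$-fraction, and "almost uniform" refers to total variation distance. A map between finite sets is *almost bijective* if it restricts to a bijection between subsets containing almost all elements. A map that is an involution on almost all points is almost bijective.

**Lemma 16.** *Let $\oplus$ be a binary operation on a finite set $X$. Suppose that each of*
$$x\oplus y=y\oplus x,\qquad x\oplus(y\oplus z)=(x\oplus y)\oplus z,\qquad x\oplus(x\oplus y)=y\tag{B1}$$
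*holds with probability at least $1-\delta$, where $\delta$ is small. Then there are an $\mathbb F_2$-vector space $V$ and an almost bijective map $\varphi\colon X\to V$ with $\varphi(x\oplus y)=\varphi(x)+\varphi(y)$ for almost all $(x,y)$.*

*Proof.* By the third equation, $(y,y\oplus z)$ is almost uniform in $X^2$. Call $\alpha\colon X\to X$ *equivariant* if $\alpha(y\oplus z)=\alpha(y)\oplus z$ for almost all $(y,z)$.

Suppose two equivariant maps agree on a set of density $p$. For almost all $(y,z)$, agreement at $y$ implies agreement at $y\oplus z$. Hence $p(1-p)=o(1)$. So they agree almost everywhere, written $\alpha\approx\beta$, or almost nowhere.

Let $\tau_x(z)=x\oplus z$. By (B1) and Markov's inequality, almost every $x$ is *good* in the following sense: $\tau_x$ is equivariant, $\tau_x^2\approx\mathrm{id}$, and $z\oplus(x\oplus z)=x$ for almost all $z$.

Consider compositions of at most eight maps $\tau_x$ with $x$ good. They are equivariant and almost bijective. By the dichotomy above, $\approx$ is an equivalence relation on them. For each such $\alpha$ and almost all $y$, both $y$ and $\alpha(y)$ are good, and
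$$\alpha\tau_y\approx\tau_{\alpha(y)},\qquad\text{hence}\qquad\alpha\approx\tau_{\alpha(y)}\tau_y.\tag{2}$$
Every class thus contains a composition of two good maps. The classes form a group $V$ under composition of these representatives.

For good $x$, let $\varphi(x)$ be the class of $\tau_x$, and define $\varphi$ arbitrarily elsewhere. The last condition in the definition of goodness makes $\varphi$ injective on good elements. By (2), every $v\in V$ equals $\varphi(y')\varphi(y)^{-1}$ for at least $(1-o(1))|X|$ pairs of good elements. So $|V|\le(1+o(1))|X|$, and $\varphi$ is almost bijective.

Taking $\alpha=\tau_x$ in (2) shows that $\varphi$ respects the operation on almost all pairs. Finally, almost all $v\in V$ satisfy $v^2=1$. A finite group in which more than three quarters of the elements do so is an elementary abelian $2$-group. ∎

Terms such as $\lambda x$ take very few values, and an approximate operation may be wrong on all of them. We avoid this by adding random masks. Our final signature consists of $\oplus$ and, for every constant, product, linear, or free symbol $g$ above, a symbol $\hat g$ with one more argument. The intended meanings are addition and $\hat g(\vec x,z)=g(\vec x)+z$.

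Besides (B1), we require for every $g$ that
$$\hat g(\vec x,\hat g(\vec x,z))=z,\qquad\hat g(\vec x,z\oplus z')=\hat g(\vec x,z)\oplus z'.\tag{B2}$$
For each argument of the product and of the linear symbols, we require
$$\hat g(\dots,x\oplus x',\dots,z)=\hat g\big(\dots,x,\dots,\hat g(\dots,x',\dots,z)\big).\tag{B3}$$

Every term $t$ of Section 5.2 has a *masked term* $\langle t\rangle(z)$, with intended value $t+z$. In its recursive definition, $u,u',u_i$ are fresh variables.

- $\langle0\rangle(z)=z$. For a variable $x$, $\langle x\rangle(z)=x\oplus z$. For a constant $c$, $\langle c\rangle(z)=\hat c(z)$.
- $\langle t+t'\rangle(z)=\langle t\rangle(\langle t'\rangle(z))$.
- For a linear symbol $g$, $\langle gt\rangle(z)=\hat g(\langle t\rangle(u),\hat g(u,z))$.
- $\langle tt'\rangle(z)$ uses the masked product four times. It adds to $z$ the products of each of $u,\langle t\rangle(u)$ with each of $u',\langle t'\rangle(u')$.
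- For a free symbol $g$, $\langle g(t_1,\dots,t_j)\rangle(z)=\hat g\big(\langle t_1\rangle(u_1)\oplus u_1,\dots,\langle t_j\rangle(u_j)\oplus u_j,z\big)$.

Let $\Sigma$ consist of (B1)–(B3) and the equations $\langle t\rangle(z)=\langle t'\rangle(z)$, with fresh $z$, for all equations $t=t'$ in (E1)–(E4), (G1), and (G2). The masked version of (E4) has *target* $1/2$. All other equations have target $1$. The system $\Sigma$ does not depend on $n$.

**Lemma 17.** *There is $\delta>0$ such that the following hold for all $n$ and $L=L(n)$.*

1. *If $1^n\in A$, some algebra of size $2^L$ satisfies every equation of $\Sigma$ with probability exactly its target.*
2. *If some algebra $X$ of size between $(1-\delta)2^L$ and $(1+\delta)2^L$ satisfies every equation of $\Sigma$ with probability at least its target minus $\delta$, then $1^n\in A$.*

*Proof.* For (1), use the standard ring and the intended operations. We prove (2) in three steps.

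*Correcting the operations.* Take $V$ and $\varphi$ from Lemma 16. The size of $V$ is a power of two, so $\dim V=L$ for small $\delta$. Let $\psi\colon V\to X$ be an almost bijective map that inverts $\varphi$ almost everywhere. An operation $o$ on $X$ *simulates* an operation $o'$ on $V$ if $o(\psi\vec v)=\psi(o'(\vec v))$ for almost all $\vec v$. Thus $\oplus$ simulates $+$.

By the first equation of (B2), $\hat g(\vec x,z)$ is almost uniform. By the second, the quantity $\varphi(\hat g(\vec x,z))+\varphi(z)$ almost always stays the same when $z$ is replaced by $z\oplus z'$. The pair $(z,z\oplus z')$ is almost uniform, so this quantity almost always equals a function of $\vec x$ alone. Hence $\hat g$ simulates $(\vec v,z)\mapsto g(\vec v)+z$ for some function $g$ on $V$.

By (B3), the product and the linear symbols are almost always additive in each argument. A map between $\mathbb F_2$-spaces that is additive on almost all pairs agrees almost everywhere with a linear map [6]. So we may take $S,U,O,O'$ to be linear.

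For the product $g$, the map $g(\cdot,y)$ is close to a linear map $A_y$ for almost all $y$. For almost all $(y,y')$, the linear map $A_{y+y'}+A_y+A_{y'}$ vanishes on more than half of $V$ and is therefore zero. Applying [6] to $y\mapsto A_y$, we may take $g$ to be bilinear. All these changes preserve simulation.

*Evaluating masked terms.* Let $t$ be a term in which every free symbol has an almost uniform tuple of arguments. Evaluate $\langle t\rangle(z)$ in $V$ on independent uniform variables. By linearity and bilinearity, its value is $t+z$.

By induction on $t$, every operation in this evaluation receives an almost uniform tuple. Indeed, the running mask is uniform and independent of the other arguments. Those arguments are an original variable, or values shifted by distinct fresh variables, or the arguments of a free symbol. The remaining case is the pair $(t_i+u_i,u_i)$, which is almost uniform because $t_i$ is.

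It follows that evaluating $\langle t\rangle(z)$ in $X$, at the $\psi$-images of the variables, almost always gives $\psi(t+z)$. As $t+z$ is uniform and $\psi$ is almost bijective, an equation between two such terms holds in $V$ with the same probability as its masked version holds in $X$, up to $o(1)$.

*Extracting a strategy.* The equations (E1)–(E4) contain no free symbols, so the previous step applies to them. Each coordinate of an equation in (E1)–(E3) is a polynomial equation of degree at most $3$ over $\mathbb F_2$. Such an equation holds identically if it holds with probability above $7/8$. By Lemma 14, $V$ is a standard ring.

In (G1), the free symbols are applied to $(x,y)$, so (G1) holds in $V$ for almost all $(x,y)$. By Lemma 15, $e$ marks the first $N$ coordinates. Moreover, for almost all $(x,y)$ we have $\bar q=\mathrm{ask}(\bar x,\bar y)$ and $\mathrm{acc}(\bar x,\bar y,\bar a_1,\bar a_2)$.

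Since $\mathrm{ask}$ is uniform, the arguments of $f_1$ and $f_2$ in (G2) are almost uniform. So (G2) also holds almost always. Fix a value of $y'$ for which (G2) holds for almost all $(x,y)$. Complete each question by the last $L-N$ coordinates of $y'$, apply $f_1$ or $f_2$, and keep the first $N$ coordinates. This strategy wins the game with probability $1-o(1)$. For small $\delta$, Lemma 13 gives $1^n\in A$. ∎

### 5.4 Transforming Equations into Homomorphism Constraints

*Proof of Theorem 5.* Let $A$ consist of the unary encodings of the triples $(i,n,t)$ such that the $i$th nondeterministic machine accepts $1^n$ within $2^t$ steps. With a polynomial pairing function, $A$ is in NEXP, and every tally language in NEXP reduces to it. We first reduce $A$ to a problem with vertex-coloured graphs and colour-preserving homomorphisms.

*The constraint graphs.* There is a colour for *elements*. For each operation symbol $o$ of arity $j$, there are colours $o$ and $(o,1),\dots,(o,j+1)$. An *$o$-gadget* on elements $x_1,\dots,x_{j+1}$ has a new centre of colour $o$, joined to each $x_i$ through a new vertex of colour $(o,i)$. It represents the statement $o(x_1,\dots,x_j)=x_{j+1}$.

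The graph of a term has one element for each variable. For each occurrence of an operation, it has one further element for the value and one gadget. The graph of an equation consists of the graphs of its two sides, with common variables shared and the two output elements identified.

Let $H$ range over the graphs of all equations in $\Sigma$ and of all their subterms other than variables. Let $s$ be the number of variables of $H$. Let $p$ be its target, where terms have target $1$. Let $H^{(2)}$ consist of two copies of $H$ glued along the variables. We prescribe the count $2^L$ for a single element, and the count $p\,2^{Ls}$ for both $H$ and $H^{(2)}$. All these graphs are connected and independent of $n$. The counts are computable in polynomial time.

*Completeness.* If $1^n\in A$, take the algebra of Lemma 17(1) and add one gadget for each entry of each operation table. The resulting coloured graph is bipartite. An assignment of the variables extends to exactly one homomorphism from $H$ if $H$ is a term or a satisfied equation, and to none otherwise. So all counts are met exactly.

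*Soundness.* Suppose a coloured graph meets all counts within a factor $1+\eta$. Let $X$ be its set of elements. For $\vec x\in X^s$, let $\nu_H(\vec x)$ be the number of homomorphisms from $H$ that send the variables to $\vec x$. The counts for $H$ and $H^{(2)}$ are $\sum\nu_H$ and $\sum\nu_H^2$. For an integer $\nu\ge0$, the number $2\nu-\nu^2$ equals $1$ if $\nu=1$ and is at most $0$ otherwise. Hence
$$\Pr_{\vec x}\big[\nu_H(\vec x)=1\big]\ge p-O(\eta).\tag{3}$$

Define $o(x_1,\dots,x_j)$ to be any $x_{j+1}$ such that the $o$-gadget maps homomorphically to the graph with these ends. If there is none, choose the value arbitrarily.

Suppose $\nu_H(\vec x)=1$ for a term and all its subterms. By induction, the unique homomorphism then follows the evaluation of the term in this algebra. If this holds for both sides of an equation, and the graph of the equation also has a homomorphism extending $\vec x$, then the equation holds at $\vec x$. By (3), every equation of $\Sigma$ holds with probability at least its target minus $O(\eta)$. For small $\eta$, Lemma 17(2) gives $1^n\in A$.

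*Removing the colours.* There are graphs $J_c$, one for each colour, with two properties [14, Chapter 4]. The only homomorphisms among them are the identity maps. In each of them, any two vertices are joined by a path whose edges all lie in triangles. Choose a root in each $J_c$. For a coloured graph $H$, obtain the uncoloured graph $H^*$ by attaching a separate copy of $J_c$, at its root, to every vertex of colour $c$.

If $B$ is a bipartite coloured graph, all triangles of $B^*$ lie in the attached copies. So every homomorphism $J_c\to B^*$ is the identity map onto an attached copy of $J_c$. Hence $\hom(H^*,B^*)=\hom(H,B)$, which preserves completeness.

Conversely, let $G$ be any uncoloured graph. Define a coloured graph $B$ whose vertices of colour $c$ are the homomorphisms $J_c\to G$. Two of them are adjacent if the images of their roots are adjacent. Then $\hom(H,B)=\hom(H^*,G)$, which preserves soundness.

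The starred constraint graphs, with repetitions removed, form the required list. ∎

*Proof of Corollary 6.* By diagonalisation, some tally language in EXP is not in P. This gives (1). The counts in the reduction are at most $2^{n^{O(1)}}$, so a polynomial-time algorithm for unary counts would put $A$ in EXP. This gives (2).

For (3), assume $\eta\le1$, and let $m$ be the vector produced from $1^n$. Its coordinates lie between $2^{L-1}$ and $2^{O(L)}$. So it is $M$-balanced for any fixed $M$ once $n$ is large. With $K$ and $Q$ from Lemma 11, choose $j$ with $(K+1)2^{-j}\le\eta/2$, and put $\sigma=Q^{-j}/4$ and $\varepsilon=D^{-k}/8$. Consider the boundedly many boxes
$$\prod_i\big[m_i(1+\sigma)^{t_i},\,m_i(1+\sigma)^{t_i+1}\big),\qquad t\in\mathbb Z^k,$$
that lie within a factor $1+\eta$ of $m$.

If $1^n\notin A$, they all miss $R$. If $1^n\in A$, Lemma 11 shows that one of them is full, so at least a $D^{-k}/2$-fraction of its integer points lie in $R$. An algorithm with error at most $\varepsilon$ thus accepts a random point of each box with probability at most $\varepsilon$ in the first case. In the second case, it accepts a random point of some box with probability at least $3\varepsilon$. Sampling distinguishes the two cases, so $A\in\mathrm{BPP}$. ∎

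## 6 Conclusions

For connected constraint graphs, a convex cone and a lattice describe almost all realisable counts, and one polynomial-time algorithm finds exact solutions for them. Under small constant perturbations of balanced counts, the only further obstacle is approximate realisability. This problem has polynomial-size circuits, but it can be as hard as any tally language in NEXP.

Two quantitative questions remain. The proof of Theorem 2 uses compactness and gives no effective bound on the exceptional vectors. It would be useful to have such bounds for natural lists of graphs. Also, Proposition 3 achieves the factor $\|m\|^{o(1)}$, while Theorem 5 rules out only some constant factor. We do not know whether one fixed list can make every constant factor hard.
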